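\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{ques}{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\orb}{\overline{\mathcal O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\LO}{\mathrm{LO}}

\begin{document}

\title[Disjointness from all minimal systems]{Disjointness from all minimal systems:\\ a local criterion and the product problem}
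\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a topological dynamical system $(X,T)$ is disjoint from all minimal systems if and only if the pairs of points whose orbit closures are disjoint systems are dense in $X\times X$. An equivalent condition is that every nonempty open set $U$ admits points $x,z$ and a finite set $F\subset N(x,U)$ with $N(z,U)-F=\Z$. This strengthens the characterization of Huang, Shao, Xu and Ye. We also answer both of their questions: these systems are closed under products, and their generic orbit closures need not have dense minimal points.

The product theorem holds for every locally compact second countable group, and fails for the Polish group $S_\infty$. Among locally compact second countable groups, the return time condition is a characterization exactly for the strongly amenable ones. It becomes a characterization for all of them when one adds that minimal points are dense in every finite power.
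\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Furstenberg \cite{Fur67} introduced disjointness as a dynamical counterpart of coprimality, and asked which systems are disjoint from all minimal ones. An integer that is coprime to itself is coprime to every integer. We prove a local version of this remark for dynamical systems: if every nonempty open set meets two subsystems that are disjoint from each other, then the system is disjoint from all minimal systems. The converse is true as well.

\subsection{Background}

By a \emph{system} $(X,T)$ we mean a homeomorphism $T$ of a nonempty compact metric space $X$. We write $\orb(x,T)$ for the orbit closure of $x$, and
\[N(x,U)=\{n\in\Z: T^nx\in U\}.\]
The system is \emph{minimal} if all its orbits are dense, and $x$ is a \emph{minimal point} if $\orb(x,T)$ is minimal. A \emph{joining} of two systems $X$ and $Y$ is a closed invariant subset of $X\times Y$ with both projections onto. The systems are \emph{disjoint}, written $X\perp Y$, if they have no joining other than $X\times Y$. Disjointness of subsystems is always meant in this sense, so disjoint subsystems may intersect as sets. We write $X\perp\M$, or $X\in\M^\perp$, if $X$ is disjoint from every minimal system.

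The description of $\M^\perp$ is part of \cite[Problem G]{Fur67}. Furstenberg proved that $\M^\perp$ contains the totally transitive systems with dense periodic points. Huang and Ye \cite{HY05} proved that minimal points are dense in every member of $\M^\perp$. Further sufficient conditions were found in \cite{HY05,Opr10,DSY12,Opr19}, and Huang, Shao and Ye \cite{HSY20} showed that Oprocha's condition from \cite{Opr19} is necessary for transitive systems. That condition involves a quantifier over all minimal systems. Bernoulli shifts and other transitive actions of discrete groups are treated in \cite{GTWZ21,XY}.

In ergodic theory the corresponding problem has a clean answer. By a theorem of G\'orska, Lema\'nczyk and de la Rue \cite{GLR24} (see also \cite{GW24}), an automorphism is disjoint from all ergodic automorphisms exactly when almost every two of its ergodic components are disjoint. This class of automorphisms is closed under products \cite{BGR23}.

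The work closest to ours is that of Huang, Shao, Xu and Ye \cite{HSXY}. Their main theorem states that $X\perp\M$ if and only if there are minimal sets $M_i\subset X$ with dense union such that $M_i\perp X$ for every $i$. When every point of $X$ is minimal, they also prove that $X\perp\M$ if and only if
\[\Delta_\perp(X)=\{(x_1,x_2)\in X\times X:\ \orb(x_1,T)\perp\orb(x_2,T)\}\]
is residual. For general systems their analogue of the ergodic theorem passes to an almost one-to-one extension. They close with two questions.
\begin{itemize}
\item Is $\M^\perp$ closed under products? For transitive systems this was asked earlier in \cite{DSY12,HSY20}, and for countable groups in \cite{XY}. The case of powers of one transitive system was settled in \cite{HSY20}.
\item If $X\perp\M$, does the orbit closure of a generic point have dense minimal points?
\end{itemize}

\subsection{Main results}

Our first result needs no transitivity, no assumption that all points are minimal, and no extension.

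\begin{thma}[Local characterization]\label{thm-A}
For a system $(X,T)$ the following statements are equivalent.
\begin{enumerate}
\item $X\perp\M$.
\item $\Delta_\perp(X)$ is dense in $X\times X$.
\item Every nonempty open subset of $X$ meets two subsystems $X_1,X_2$ with $X_1\perp X_2$.
\item For every nonempty open set $U\subset X$ there are $x,z\in X$ and a finite set $F\subset N(x,U)$ such that $N(z,U)-F=\Z$.
\end{enumerate}
\end{thma}

The condition in the main theorem of \cite{HSXY} is the special case of (3) in which $X_1$ is all of $X$ and $X_2$ is minimal. In (3) both subsystems may vary with the open set, and neither has to be disjoint from $X$. Statement (2) is a topological form of the theorem of \cite{GLR24} that is valid for every system. Statement (4) mentions neither joinings nor minimal sets: it says that $N(z,U)$ is syndetic, and that finitely many visiting times of one point to the same set $U$ witness this.

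For a transitive system the test can be run on one orbit. Recall that a subset of $\Z$ is \emph{thick} if it contains arbitrarily long intervals.

\begin{cor}\label{cor-tran}
Let $x$ be a point with dense orbit in a system $(X,T)$. Then $X\perp\M$ if and only if every open neighborhood $U$ of $x$ admits a finite set $F\subset N(x,U)$ such that $N(x,U)-F$ is thick.
\end{cor}

Without the requirement $F\subset N(x,U)$, this is the familiar criterion for density of minimal points. The next two theorems answer the questions of \cite{HSXY}.

\begin{thma}[Products]\label{thm-B}
Every finite or countable product of systems in $\M^\perp$ belongs to $\M^\perp$.
\end{thma}

\begin{thma}[Generic orbit closures]\label{thm-C}
There are a system $(X,T)\in\M^\perp$ and a dense $G_\delta$ set $\Omega\subset X$ such that, for each $x\in\Omega$, the system $\orb(x,T)$ has exactly one minimal point and this point is not $x$.
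\end{thma}

We then determine for which groups these results persist. Let $G$ be a topological group. A \emph{flow} is a continuous action of $G$ on a nonempty compact Hausdorff space. The notions above carry over, with $N(x,U)=\{g\in G:gx\in U\}$, and $\M$ now denotes the class of all minimal $G$-flows.

\begin{de}\label{de-sc}
A flow $X$ is \emph{self-covering} if for every nonempty open set $U\subset X$ there are $x,z\in X$ and a finite set $F\subset G$ such that
\[Fx\subset U\qquad\text{and}\qquad Gz\subset F^{-1}U.\]
\end{de}

For $G=\Z$ this is statement (4) of Theorem \ref{thm-A}. Following \cite{G75,GTWZ21}, a flow $X$ is \emph{incontractible} if minimal points are dense in $X^k$ for every $k\ge1$. A flow is \emph{proximal} if the orbit closure of every pair of points meets the diagonal, and $G$ is \emph{strongly amenable} if its minimal proximal flows are single points. Nilpotent groups are strongly amenable \cite{G76}. A countable group is strongly amenable if and only if it has no nontrivial quotient with the infinite conjugacy class property \cite{FTV19}.

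\begin{thma}[Group actions]\label{thm-D}
Let $G$ be a locally compact second countable group.
\begin{enumerate}
\item A flow belongs to $\M^\perp$ if and only if it is self-covering and incontractible.
\item The class $\M^\perp$ is closed under arbitrary products.
\item All self-covering flows belong to $\M^\perp$ if and only if $G$ is strongly amenable. In that case the four statements of Theorem \ref{thm-A} are equivalent for metrizable $G$-flows, with $(4)$ read as in Definition \ref{de-sc}.
\end{enumerate}
\end{thma}

Local compactness cannot be dropped. Let $S_\infty$ be the Polish group of all permutations of $\N$, with the topology of pointwise convergence.

\begin{thma}[Failure of the product theorem]\label{thm-E}
There are two metrizable $S_\infty$-flows in $\M^\perp$ whose product is not in $\M^\perp$.
\end{thma}

The key step in Theorems \ref{thm-A} and \ref{thm-D} is Proposition \ref{prop-meet}: the joinings of a self-covering flow with a minimal flow are closed under intersection. The idea of intersecting the fibers of joinings, and their translates, comes from \cite[Section 5]{HSXY}, where it is used to count pairwise disjoint quasifactors. Here no counting and no quasifactor is needed to prove Theorem \ref{thm-A}. A forerunner of statement (4) is the criterion for transitive systems in \cite[Section 6.2]{HSXY}, in which a transitive point is proximal to all minimal points. Glasscock and Le \cite[Section 4]{GL26} prove a related approximate disjointness result for collections of minimal systems with minimal product.

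\subsection{Some examples}

\begin{exam}
Suppose that every nonempty open subset of $X$ contains two periodic points with coprime periods. Their orbits are disjoint systems, so $X\perp\M$ by Theorem \ref{thm-A}(3).
\end{exam}

\begin{exam}
Let $X=\{0,1\}^\Z$ be the full shift, and let $U$ be a cylinder given by a word $w$ of length $\ell$. Choose $z\in U$ of period $\ell$ and $x\in U$ of period $\ell+1$. The set $F=\{j(\ell+1):0\le j<\ell\}$ lies in $N(x,U)$ and meets every residue class modulo $\ell$. Thus $N(z,U)-F=\Z$, and we recover Furstenberg's theorem that $X\perp\M$.

A generic pair of points of $X$ consists of two points with dense orbits, and $X\not\perp X$. So ``dense'' cannot be replaced by ``residual'' in Theorem \ref{thm-A}(2).
\end{exam}

\subsection*{Organization of the paper}
Section \ref{sec-pre} contains notation and two tests for disjointness. In Section \ref{sec-dense} we prove that flows in $\M^\perp$ have dense minimal points when the group is locally compact and second countable. Theorems \ref{thm-A}, \ref{thm-B}, \ref{thm-C}, \ref{thm-D} and \ref{thm-E} are proved in Sections \ref{sec-A} to \ref{sec-E}, in this order. Section \ref{sec-open} records what remains open.

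\section{Preliminaries}\label{sec-pre}

Unless stated otherwise, $G$ is an arbitrary topological group with identity $e$, and all flows are $G$-flows. Our general references are \cite{Au88,G76}.

\subsection{Flows and joinings}

A \emph{subflow} is a nonempty closed invariant subset. For $x\in X$, $U\subset X$ and $h\in G$ we have $N(hx,U)=N(x,U)h^{-1}$. For $J\subset X\times Y$ put
\[J[x]=\{y\in Y:(x,y)\in J\}.\]
We use the following standard facts.
\begin{itemize}
\item[(F1)] If $Y$ is minimal, then every subflow of $X\times Y$ projects onto $Y$. Hence a closed invariant set $J\subset X\times Y$ is a joining if and only if $J[x]\ne\emptyset$ for all $x\in X$.
\item[(F2)] A factor map sends minimal points to minimal points, and every minimal point of the factor is the image of a minimal point.
\item[(F3)] If $X\perp Y$, then $X$ is disjoint from every factor of $Y$, and one of $X,Y$ is minimal.
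\end{itemize}
For the last assertion, note that proper subflows $A\subset X$ and $B\subset Y$ would give the proper joining $(A\times Y)\cup(X\times B)$.

We denote by $2^X$ the flow of nonempty closed subsets of $X$, with the Vietoris topology. It contains $X$ as the subflow of singletons.

\subsection{Enveloping semigroups}

This subsection is used only in Section \ref{sec-D}. The enveloping semigroup of a flow $W$ is the closure in $W^W$ of the maps $w\mapsto gw$, $g\in G$. It acts on every flow $W'$ obtained from $W$ by taking finite powers, subflows and factors, and it preserves closed invariant sets. Let $I$ be a minimal left ideal of this semigroup.
\begin{itemize}
\item[(E1)] $I$ is a minimal flow, and for $w\in W'$ the map $p\mapsto pw$ is a factor map from $I$ onto a minimal subflow of $W'$.
\item[(E2)] A point $w\in W'$ is minimal if and only if $uw=w$ for some idempotent $u\in I$.
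\item[(E3)] $I$ contains idempotents, and for each idempotent $u\in I$ the set $uI$ is a group with identity $u$.
\end{itemize}

\subsection{Two tests for disjointness}

The first lemma is a standard reformulation of disjointness; compare \cite{HY05,GTWZ21}.

\begin{lem}\label{lem-cover}
Let $X$ be a flow and $Y$ a minimal flow. Then $X\perp Y$ if and only if for all nonempty open sets $U\subset X$ and $V\subset Y$ there is $x\in X$ with $N(x,U)^{-1}V=Y$. For such an $x$, some finite set $F\subset N(x,U)$ satisfies $F^{-1}V=Y$.
\end{lem}

\begin{proof}
The set $J_{U,V}=(X\times Y)\setminus G(U\times V)$ is closed, invariant and proper, and every proper joining is contained in a set of this form. So $X\perp Y$ if and only if no $J_{U,V}$ is a joining. By (F1), this means that each $J_{U,V}$ has an empty fiber, and $J_{U,V}[x]=Y\setminus N(x,U)^{-1}V$. The last assertion follows from compactness of $Y$.
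\end{proof}

For $G=\Z$ the second lemma is in \cite[proof of Theorem 4.5]{HY05} and \cite[Section 4]{HSXY}.

\begin{lem}\label{lem-residual}
Let $X$ and $Y$ be metrizable flows with $Y$ minimal and $X\perp Y$. Then $\{x\in X:\overline{Gx}\perp Y\}$ is residual in $X$.
\end{lem}

\begin{proof}
For nonempty open sets $U\subset X$ and $V\subset Y$ let
\[X(U,V)=\{x\in X:N(x,U)^{-1}V=Y\}.\]
This set is invariant, and it is open because a finite subset of $N(x,U)$ suffices to cover $Y$. If $U'\subset U$ is nonempty and open, then $X(U',V)$ is nonempty by Lemma \ref{lem-cover}, and each of its points has a translate in $U'$. As $X(U',V)\subset X(U,V)$, it follows that $X(U,V)\cup(X\setminus\overline U)$ is open and dense.

Let $x$ belong to all these dense open sets, as $U$ and $V$ run through countable bases. For any $y\in Y$, the orbit of $(x,y)$ meets $U\times V$ whenever $x\in U$. Its closure therefore contains $\{x\}\times Y$, and so equals $\overline{Gx}\times Y$. Every joining of $\overline{Gx}$ and $Y$ contains some $(x,y)$, so $\overline{Gx}\perp Y$.
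\end{proof}

\section{Density of minimal points}\label{sec-dense}

The theorem of this section is due to Huang and Ye \cite[Theorem 4.3]{HY05} for $G=\Z$, and to Xu and Ye \cite{XY} for transitive actions of countable groups; see also \cite{LY26}. As in those papers, we insert finite patterns into the gaps of a sparse set. The argument is short because we do not construct a minimal point by hand.

\begin{thm}\label{thm-dense}
Let $G$ be locally compact and second countable. If a flow $X$ is disjoint from every metrizable minimal flow, then the minimal points are dense in $X$.
\end{thm}

\begin{proof}
Suppose not, and fix a nonempty open set $U$ such that $\overline U$ contains no minimal point. For a nonempty compact set $L\subset G$, call $A\subset G$ \emph{$L$-admissible} if for every $g\in G$ there is $x\in X$ with $A\cap Lg\subset N(x,U)$. This property becomes stronger as $L$ grows, and the empty set always has it.

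\medskip
\noindent\textbf{Claim 1.} \emph{For each nonempty compact set $E\subset G$ there is a finite set $K\subset G$ with the following property. If $A$ is $EK$-admissible and $g\in G$, then $A\cap Ekg=\emptyset$ for some $k\in K$.}

\begin{proof}[Proof of Claim 1]
The open set $O=X\setminus E^{-1}\overline U$ contains all minimal points, so it meets every orbit. Hence $X=K^{-1}O$ for some finite $K$. Given $A$ and $g$, choose $x$ with $A\cap EKg\subset N(x,U)$, and then $k\in K$ with $kgx\in O$. The set $Ekg$ misses $N(x,U)$, and therefore misses $A$.
\end{proof}

Let $G_0$ be a countable dense subset of $G$. Let $F_1,F_2,\dots$ list, possibly with repetitions, all nonempty finite subsets of $G_0$ that are contained in some $N(x,U)$. Fix an open neighborhood $W$ of $e$ with compact closure, and let $K_0$ be given by Claim 1 for $E=\overline W$.

\medskip
\noindent\textbf{Claim 2.} \emph{There are nonempty compact sets $K_1,K_2,\dots$ and $L_0,L_1,\dots$ such that every $L_n$-admissible set is contained in a set $B\subset G$ satisfying $(\mathrm P_0),\dots,(\mathrm P_n)$, where}
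\begin{itemize}
\item[$(\mathrm P_0)$] \emph{for every $g\in G$ there is $k\in K_0$ with $B\cap Wkg=\emptyset$;}
\item[$(\mathrm P_i)$] \emph{for every $g\in G$ there is $k\in K_i$ with $F_ikg\subset B$} \quad $(i\ge1)$.
\end{itemize}

\begin{proof}[Proof of Claim 2]
For $n=0$ take $L_0=\overline WK_0$ and let $B$ be the given set. Suppose the claim holds for $n-1$, and write $L=L_{n-1}$. Put $E=LL^{-1}F_n$, which contains $F_n$. Let $K$ be given by Claim 1 for $E$, and set
\[L_n=L\cup EK,\qquad K_n=E^{-1}EK.\]
Let $A$ be $L_n$-admissible. The set $\Gamma=\{s\in G:A\cap Es=\emptyset\}$ meets $Kg$ for every $g$. Choose $\Sigma\subset\Gamma$ maximal subject to the sets $Es$, $s\in\Sigma$, being pairwise non-intersecting. By maximality, $\Sigma$ meets $E^{-1}E\gamma$ for each $\gamma\in\Gamma$. Hence $\Sigma$ meets every $K_ng$, and $A'=A\cup F_n\Sigma$ satisfies $(\mathrm P_n)$.

We check that $A'$ is $L$-admissible. If $Lg$ misses $F_n\Sigma$, then $A'\cap Lg=A\cap Lg$. If $Lg$ meets $F_ns$ with $s\in\Sigma$, then $Lg\subset Es$. In this case $Lg$ misses $A$ and all $F_ns'$ with $s'\in\Sigma\setminus\{s\}$, so $A'\cap Lg\subset F_ns$. If $F_n\subset N(x,U)$, then $F_ns\subset N(s^{-1}x,U)$, as required. The induction hypothesis now gives $B\supset A'$ satisfying $(\mathrm P_0),\dots,(\mathrm P_{n-1})$, and $B$ inherits $(\mathrm P_n)$ from $A'$.
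\end{proof}

Let $\mathcal C$ be the space of closed subsets of $G$ with the Chabauty--Fell topology \cite{Fell}. It is a compact metrizable flow under $g\cdot B=Bg^{-1}$; for $G=\Z$ it is the full shift. The set $\{(h,B):h\in B\}$ is closed in $G\times\mathcal C$, and $\{B:B\cap O=\emptyset\}$ is closed for each open $O\subset G$. Since $K_0$ is finite and the other $K_i$ are compact, each condition $(\mathrm P_i)$ defines a closed invariant subset of $\mathcal C$.

These subsets have the finite intersection property. Indeed, apply Claim 2 to the empty set and take the closure of $B$; this preserves $(\mathrm P_0)$ because $W$ is open. Let $Y$ be a minimal subflow of their intersection, and define
\[J=\{(x,B)\in X\times Y:N(x,U)\subset B\}.\]
The set $J$ is closed and invariant. By $(\mathrm P_i)$ and invariance, each $F_i$ is contained in a member of $Y$. By compactness, for each $x\in X$ some $B\in Y$ contains $N(x,U)\cap G_0$. Then $B\supset N(x,U)$, since $B$ is closed and $N(x,U)$ is open. Thus $J$ is a joining. By $(\mathrm P_0)$ and invariance, some $B\in Y$ omits $e$, and $(x,B)\notin J$ for $x\in U$. This contradicts $X\perp Y$.
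\end{proof}

\section{Intersections of joinings and the proof of Theorem \ref{thm-A}}\label{sec-A}

\subsection{Self-covering flows}

\begin{lem}\label{lem-sc}
Let $X$ be a flow.
\begin{enumerate}
\item If every nonempty open subset of $X$ meets two subflows $X_1\perp X_2$, then $X$ is self-covering.
\item If $X$ is self-covering, then its minimal points are dense.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $X_1\perp X_2$ meet the open set $U$. By (F3) we may assume that $X_2$ is minimal. Apply Lemma \ref{lem-cover} to $U\cap X_1$ and $U\cap X_2$. It gives $x\in X_1$ and a finite set $F$ with $Fx\subset U$ and $X_2\subset F^{-1}U$. Take any $z\in X_2$.

(2) Let $U$ be nonempty and open, and take $z$ and $F$ as in Definition \ref{de-sc}. Then $\overline{Gz}\subset F^{-1}\overline U$, so a minimal point of $\overline{Gz}$ has a translate in $\overline U$. Every nonempty open set contains a set of the form $\overline U$.
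\end{proof}

The following proposition is the heart of the argument.

\begin{prop}\label{prop-meet}
Let $X$ be a self-covering flow and $Y$ a minimal flow. Then the intersection of any nonempty family of joinings of $X$ and $Y$ is a joining.
\end{prop}

\begin{proof}
By (F1), induction and compactness of the fibers, it is enough to show that $J[x_0]\cap K[x_0]\ne\emptyset$ for any two joinings $J,K$ and any $x_0\in X$. Consider the relation
\[R=\{(a,b)\in X\times X:J[a]\cap K[b]\ne\emptyset\}.\]
It is invariant, and it is closed because it is a projection of a compact set. Suppose that $(x_0,x_0)\notin R$, and choose an open neighborhood $U$ of $x_0$ with
\begin{equation}\label{eq-miss}
R\cap(\overline U\times\overline U)=\emptyset .
\end{equation}
Take $x,z,F$ as in Definition \ref{de-sc}, and put $Z=\overline{Gz}$. Then $Z\subset F^{-1}\overline U$.

Pick $y\in J[x]$. The subflow $K\cap(Z\times Y)$ projects onto $Y$, so there is $z'\in Z$ with $y\in K[z']$. Thus $(x,z')\in R$. Choose $g\in F$ with $gz'\in\overline U$. Since $gx\in U$, the point $(gx,gz')\in R$ contradicts \eqref{eq-miss}.
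\end{proof}

\subsection{Proof of Theorem \ref{thm-A}}

\begin{proof}[Proof of Theorem \ref{thm-A}]
$(1)\Rightarrow(2)$. Let $U_1,U_2\subset X$ be nonempty and open. By Theorem \ref{thm-dense} there is a minimal point $x_2\in U_2$. As $X\perp\orb(x_2,T)$, Lemma \ref{lem-residual} gives $x_1\in U_1$ with $(x_1,x_2)\in\Delta_\perp(X)$.

$(2)\Rightarrow(3)$. Take the two orbit closures of a pair in $\Delta_\perp(X)\cap(U\times U)$.

$(3)\Rightarrow(4)$. This is Lemma \ref{lem-sc}(1).

$(4)\Rightarrow(1)$. Let $J$ be a joining of $(X,T)$ with a minimal system $(Y,S)$. Since $\id\times S$ commutes with $T\times S$, each $(\id\times S^n)J$ is a joining. By Proposition \ref{prop-meet}, so is
\[J_0=\bigcap_{n\in\Z}(\id\times S^n)J.\]
Each fiber $J_0[x]$ is nonempty, closed and $S$-invariant, and hence equals $Y$. As $J_0\subset J$, we get $J=X\times Y$.
\end{proof}

\begin{rem}\label{rem-general}
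The implication $(4)\Rightarrow(1)$ does not use metrizability of $Y$. So a system that is disjoint from all metrizable minimal systems is disjoint from all minimal $\Z$-flows, and our two uses of the symbol $\M^\perp$ agree. The proofs of $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ apply to metrizable flows of any locally compact second countable group.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor-tran}]
Suppose $X\perp\M$, and take $x',z,F$ for $U$ as in Theorem \ref{thm-A}(4). The open set $\bigcap_{n\in F}T^{-n}U$ contains $x'$, so it contains some $T^sx$. Thus $F+s\subset N(x,U)$. For each $L$, the set of $w\in X$ with $[-L,L]\cap\Z\subset N(w,U)-F$ is open and contains $z$, so it meets the orbit of $x$. Hence $N(x,U)-F$ is thick, and so is $N(x,U)-(F+s)$.

Conversely, let $U_0$ be nonempty and open. Choose $s\in\Z$ and an open neighborhood $U$ of $x$ with $T^s\overline U\subset U_0$. Let $F\subset N(x,U)$ be finite, with $N(x,U)-F$ containing the integers in $[t_L-L,t_L+L]$ for $L=1,2,\dots$. If $z$ is a limit point of the sequence $(T^{t_L}x)$, then $N(z,\overline U)-F=\Z$. Now $T^sx$, $T^sz$ and $F$ satisfy Theorem \ref{thm-A}(4) for $U_0$.
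\end{proof}

\section{Products and the proof of Theorem \ref{thm-B}}\label{sec-B}

We prove a stronger statement, in which the second factor has to be disjoint from only one minimal flow.

\begin{thm}\label{thm-product}
Let $G$ be a topological group, let $X_1,X_2$ be flows with dense minimal points, and let $Y$ be a minimal flow. If $X_1\perp\M$ and $X_2\perp Y$, then $(X_1\times X_2)\perp Y$.
\end{thm}

\begin{proof}
Let $J\subset X_1\times X_2\times Y$ be a joining of $X_1\times X_2$ and $Y$.

\medskip
\noindent\textbf{Claim 1.} \emph{Minimal points are dense in $X_2\times Y$.}

The closure of the set of minimal points of $X_2\times Y$ is a subflow. By (F2) its projection to $X_2$ contains all minimal points, and so is $X_2$. This subflow is therefore a joining, and $X_2\perp Y$ gives the claim.

\medskip
\noindent\textbf{Claim 2.} \emph{If $M\subset X_1$ is a minimal set and $(x_2,y)\in X_2\times Y$, then $(m,x_2,y)\in J$ for some $m\in M$.}

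Let $P$ be the projection of $J\cap(M\times X_2\times Y)$ to $X_2\times Y$. It is closed and invariant. It projects onto $X_2$, because $J$ projects onto $X_1\times X_2$. So $P$ is a joining of $X_2$ and $Y$, and $P=X_2\times Y$.

\medskip
\noindent\textbf{Claim 3.} \emph{If $Q\subset X_2\times Y$ is a minimal set, then $X_1\times Q\subset J$.}

The projection of $J\cap(X_1\times Q)$ to $X_1$ is closed and invariant. By Claim 2 it meets every minimal subset of $X_1$, and hence contains it. Minimal points are dense in $X_1$, so this projection is onto. Thus $J\cap(X_1\times Q)$ is a joining of $X_1$ with the minimal flow $Q$, and $X_1\perp Q$ gives the claim.

\medskip
By Claims 1 and 3, the closed set $J$ is dense in $X_1\times X_2\times Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B} and of Theorem \ref{thm-D}$(2)$]
Let $G$ be locally compact and second countable. By Theorem \ref{thm-dense}, every flow in $\M^\perp$ has dense minimal points. By Theorem \ref{thm-product} and induction, $\M^\perp$ is closed under finite products.

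Now let $X_i\in\M^\perp$ for $i$ in an arbitrary index set, and let $J$ be a joining of $\prod_iX_i$ with a minimal flow $Y$. For each finite set $\Lambda$ of indices, the image of $J$ in $(\prod_{i\in\Lambda}X_i)\times Y$ is a joining, and so is the whole space. Hence $J$ is dense, and $J=(\prod_iX_i)\times Y$. For systems, combine this with Remark \ref{rem-general}.
\end{proof}

The next consequence was known for transitive systems \cite{LYY15,HSY20}.

\begin{cor}
Let $G$ be locally compact and second countable. A flow $X$ belongs to $\M^\perp$ if and only if $2^X$ does.
\end{cor}

\begin{proof}
Let $Y$ be minimal. Suppose $X\perp\M$, and let $J$ be a joining of $2^X$ and $Y$. Its preimage under $(x_1,\dots,x_k,y)\mapsto(\{x_1,\dots,x_k\},y)$ is a joining of $X^k$ and $Y$, and so is $X^k\times Y$. Finite sets are dense in $2^X$, so $J=2^X\times Y$.

Suppose $2^X\perp\M$, and let $J$ be a joining of $X$ and $Y$. The pairs $(A,y)$ such that $A\times\{y\}$ meets $J$ form a joining of $2^X$ and $Y$. All pairs therefore have this property, and singletons $A$ give $J=X\times Y$.
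\end{proof}

\section{Proof of Theorem \ref{thm-C}}\label{sec-C}

We use the classical linear flow on $\T^2=\R^2/\Z^2$ slowed down to have one rest point, and let its velocity vary. Put $\phi(z)=\sin^2\pi z_1+\sin^2\pi z_2$, which vanishes only at $0\in\T^2$. For $v\in[1,2]^2$ let $\psi^v_t$ be the flow of the equation $\dot z=\phi(z)v$. Define
\[X=[1,2]^2\times\T^2,\qquad T(v,z)=(v,\psi^v_1(z)).\]

\begin{proof}[Proof of Theorem \ref{thm-C}]
We first show that $X\perp\M$. Let $U\subset X$ be nonempty and open. If $v_1/v_2\in\Q$, then the image of $\R v$ in $\T^2$ is a circle, which is nowhere dense. So we can find $(v,z)\in U$ such that $v\in(1,2)^2$, $v_1/v_2\in\Q$, and the circle $C=z+\R v\subset\T^2$ does not contain $0$. This circle is a periodic orbit of $\psi^v$; let $\tau$ be its least period.

For $s$ close to $1$, the set $\{sv\}\times C$ is a subsystem meeting $U$. Since $\psi^{sv}_1=\psi^v_s$, it is isomorphic to the rotation of the circle by $s/\tau$. Choose $s,s'$ close to $1$ with $1,s/\tau,s'/\tau$ linearly independent over $\Q$. The product of the two rotations is minimal, so the two subsystems are disjoint. By Theorem \ref{thm-A}(3), $X\perp\M$.

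Now consider the dense $G_\delta$ set
\[\Omega=\{(v,z)\in X:v_1/v_2\notin\Q,\ z\ne0\},\]
and fix $v$ with $v_1/v_2\notin\Q$. Every nonempty closed $\psi^v$-invariant set contains $0$. Otherwise $\phi$ would be bounded away from zero on it, and it would contain a whole line $z+\R v$, which is dense in $\T^2$.

Let $M\subset\T^2$ be a minimal set of $\psi^v_1$. The set $\bigcup_{0\le t\le1}\psi^v_t(M)$ is closed and $\psi^v$-invariant, so it contains $0$. As $0$ is a rest point, $0\in M$, and thus $M=\{0\}$. Consequently, for $(v,z)\in\Omega$ the only minimal point of $\orb((v,z),T)$ is $(v,0)$, and $(v,0)\neq(v,z)$.
\end{proof}

Every dense $G_\delta$ subset of $X$ meets $\Omega$. Hence the answer to \cite[Question 2]{HSXY} is negative.

\section{Group actions and the proof of Theorem \ref{thm-D}}\label{sec-D}

\subsection{Joinings and minimal points}

For a nonabelian group, the translates of a joining in the second coordinate need not be joinings. The enveloping semigroup provides a substitute.

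\begin{prop}\label{prop-minpts}
Let $X$ be a self-covering flow and $Y$ a minimal flow. Then every joining of $X$ and $Y$ contains all minimal points of $X\times Y$.
\end{prop}

\begin{proof}
Let $J$ be a joining and $(m,y)\in X\times Y$ a minimal point. Let $I$ be a minimal left ideal of the enveloping semigroup of $X\times Y$. By (E2) there is an idempotent $u\in I$ with $um=m$ and $uy=y$. For $y'\in Y$ the map $p\mapsto py'$ is a factor map from $I$ onto $Y$. Therefore
\[J_{y'}=\{(x,p)\in X\times I:(x,py')\in J\}\]
is a joining of $X$ with the minimal flow $I$. By Proposition \ref{prop-meet}, $\bigcap_{y'\in Y}J_{y'}$ is a joining. So there is $p\in I$ with $(m,py')\in J$ for all $y'\in Y$.

Let $q$ be the inverse of $up$ in the group $uI$, and take $y'=qy$. Since $J$ is preserved by $u$, it contains $(um,upqy)=(m,y)$.
\end{proof}

\begin{thm}\label{thm-suff}
For any topological group, every self-covering incontractible flow belongs to $\M^\perp$.
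\end{thm}

\begin{proof}
Let $J$ be a joining of such a flow $X$ with a minimal flow $Y$. Let $(x_1,\dots,x_k)$ be a minimal point of $X^k$. By (F2) there is $y\in Y$ such that $(x_1,\dots,x_k,y)$ is minimal, and then each $(x_i,y)$ is minimal. By Proposition \ref{prop-minpts},
\[J[x_1]\cap\dots\cap J[x_k]\ne\emptyset.\]
This is a closed condition on $(x_1,\dots,x_k)$, so by incontractibility it holds on all of $X^k$, for every $k$. By compactness, $\bigcap_{x\in X}J[x]$ is nonempty. It is closed and invariant, so it equals $Y$.
\end{proof}

\subsection{Strong amenability}

The next lemma is Glasner's for minimal flows \cite{G75,G76}. For non-minimal flows of discrete groups see \cite[Section 4]{GTWZ21} and \cite{XY}. We include the argument, since we need it for topological groups.

\begin{lem}\label{lem-sa}
If $G$ is strongly amenable, then every flow with dense minimal points is incontractible.
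\end{lem}

\begin{proof}
Let $X$ be such a flow. Let $I$ be a minimal left ideal of the enveloping semigroup of $2^X$, and $u\in I$ an idempotent. Write $p\circ A$ for the action on $2^X$, and $pA=\{pa:a\in A\}$. Inclusion is a closed invariant relation on $2^X$. Hence $A\subset A'$ implies $p\circ A\subset p\circ A'$, and $pA\subset p\circ A$.

Put $B=\overline{uX}$. Every $\alpha$ in the group $uI$ maps $uX$ onto itself, so $B\subset\alpha\circ B$. Applying $u$ and $\alpha^{-1}$ to this inclusion gives
\[\alpha^{-1}\circ B\subset u\circ B\subset\alpha\circ B .\]
As $\alpha$ is arbitrary, $\alpha\circ B=u\circ B$ for all $\alpha\in uI$. So $u$ sends every point of the minimal flow $\{p\circ B:p\in I\}$ to $u\circ B$. This flow is therefore proximal, and hence is a single point. In other words, the closed set $u\circ B$ is invariant. It contains $uX$, which meets every minimal subset of $X$. By density of minimal points, $u\circ B=X$.

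Thus $X$ lies in the orbit closure of $B$ in $2^X$. Given nonempty open sets $U_1,\dots,U_k$, there is $g\in G$ such that $gB$ meets all of them, and then so does $g(uX)$. All points of $(uX)^k$ are minimal by (E2), and so are their translates. Hence $U_1\times\dots\times U_k$ contains a minimal point.
\end{proof}

\begin{lem}\label{lem-prox}
Every minimal proximal flow is self-covering.
\end{lem}

\begin{proof}
Let $X$ be minimal and proximal, let $U$ be nonempty and open, and fix $x\in X$. For each $w\in X$, the orbit closure of $(x,w)$ meets the diagonal, and so contains it. Hence $gx,gw\in U$ for some $g$. This shows $X=N(x,U)^{-1}U$. By compactness $X=F^{-1}U$ for a finite set $F\subset N(x,U)$, and any $z\in X$ will do.
\end{proof}

\subsection{Proof of Theorem \ref{thm-D}}

\begin{proof}[Proof of Theorem \ref{thm-D}]
Part (2) was proved in Section \ref{sec-B}.

(1) Sufficiency is Theorem \ref{thm-suff}. Suppose $X\perp\M$. By Theorem \ref{thm-dense}, every nonempty open set meets a minimal set $M$, and $X\perp M$. So $X$ is self-covering by Lemma \ref{lem-sc}(1). By part (2), $X^k\perp\M$ for every $k$, and Theorem \ref{thm-dense} shows that $X$ is incontractible.

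(3) Suppose $G$ is strongly amenable. A self-covering flow has dense minimal points by Lemma \ref{lem-sc}(2), and is incontractible by Lemma \ref{lem-sa}. By part (1) it belongs to $\M^\perp$. This is the implication $(4)\Rightarrow(1)$ of Theorem \ref{thm-A} for $G$, and Remark \ref{rem-general} gives the others.

Suppose $G$ is not strongly amenable, and let $X$ be a minimal proximal flow with more than one point. It is self-covering by Lemma \ref{lem-prox}. The diagonal is a proper joining of $X$ with itself, so $X\notin\M^\perp$.
\end{proof}

\section{Proof of Theorem \ref{thm-E}}\label{sec-E}

In this section $G=S_\infty$. It acts on the compact space of graphs with vertex set $\N$, and on the compact space $\LO$ of linear orders on $\N$. By a theorem of Glasner and Weiss \cite{GW02}, $\LO$ is minimal and every minimal $S_\infty$-flow is a factor of it. By (F3), a flow $X$ belongs to $\M^\perp$ if and only if $X\perp\LO$.

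\subsection{Some preparations}

We need the following form of a result of Ne\v set\v ril and R\"odl \cite{NR78}, and we recall their argument. We write $|A|$ for the number of vertices of a graph $A$.

\begin{lem}\label{lem-NR}
For every finite graph $A$ with $|A|\ge2$ and every $\ell\ge2$ there is a finite graph $B$ with the following properties.
\begin{enumerate}
\item For all linear orders on the vertices of $A$ and of $B$, there is an order-preserving embedding of $A$ as an induced subgraph of $B$.
\item Every cycle of length at most $\ell$ in $B$ lies in an induced copy of $A$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $k=|A|$. For large $n$ there is a $k$-uniform hypergraph on $n$ vertices with at least $cn^{1+1/\ell}$ hyperedges and no cycle of length between $2$ and $\ell$, where $c=c(k,\ell)>0$. To see this, keep each $k$-set independently with probability $n^{1-k+1/\ell}$. The expected number of hyperedges has order $n^{1+1/\ell}$, and the expected number of cycles of length $r\le\ell$ is $O(n^{r/\ell})=O(n)$. Delete one hyperedge from each such cycle.

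For each hyperedge, choose independently and uniformly a bijection from the vertices of $A$ onto it, and transport the edges of $A$. Let $B$ be the union of these copies. Two hyperedges share at most one vertex, so each copy is induced. The probability that (1) fails is at most
\[k!\,n!\,(1-1/k!)^{cn^{1+1/\ell}},\]
which is less than $1$ for large $n$.

Suppose that a cycle of $B$ of length at most $\ell$ does not lie in one hyperedge. Cut it into maximal paths whose edges belong to a single hyperedge. This gives a closed non-backtracking walk of length at most $2\ell$ in the incidence graph of vertices and hyperedges. The hypergraph then has a cycle of length at most $\ell$, a contradiction. This proves (2).
\end{proof}

Let $B_1=B_2$ be the path with two edges. For $n\ge3$, let $A_n$ be $B_{n-2}$ together with $n$ new isolated vertices, and let $B_n$ be given by Lemma \ref{lem-NR} for $A=A_n$ and $\ell=|B_{n-1}|$. In particular, $B_{n-2}$ embeds in $B_n$ as an induced subgraph.

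\begin{lem}\label{lem-cycles}
If $j$ and $n$ have different parities, then $B_j$ and $B_n$ do not contain cycles of the same length.
\end{lem}

\begin{proof}
Take a counterexample with $j<n$ and $j+n$ least, and let $r$ be the common length. Then $n\ge3$ and $r\le|B_j|\le|B_{n-1}|$. By Lemma \ref{lem-NR}(2), $A_n$ contains a cycle of length $r$, and hence so does $B_{n-2}$. The indices $j$ and $n-2$ give a smaller counterexample.
\end{proof}

\subsection{The two flows}

For $i=1,2$, let $X_i$ be the set of graphs on $\N$ all of whose finite induced subgraphs embed as induced subgraphs of some $B_n$ with $n\equiv i\pmod2$. This set is closed and invariant. If $n\equiv i\pmod 2$, then $X_i$ contains every graph consisting of a copy of $B_n$ and infinitely many isolated vertices. Indeed, each finite induced subgraph of such a graph embeds in $A_m$ for all large $m\equiv i\pmod2$.

\begin{proof}[Proof of Theorem \ref{thm-E}]
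We first prove $X_i\perp\LO$ using Lemma \ref{lem-cover}. It suffices to consider nonempty open sets $U\subset X_i$ and $V\subset\LO$ given by prescribing a graph $H$ and an order $\prec$ on $\{1,\dots,k\}$. Embed $H$ as an induced subgraph of some $A_n$ with $n\equiv i\pmod2$, and extend $\prec$ to $A_n$. Let $x\in X_i$ consist of a copy of $B_n$ and isolated vertices.

For any $y\in\LO$, Lemma \ref{lem-NR}(1) gives an injection $\iota:\{1,\dots,k\}\to\N$ that embeds $H$ as an induced subgraph of $x$ and carries $\prec$ to $y$. A permutation $g$ extending $\iota^{-1}$ satisfies $gx\in U$ and $gy\in V$. Thus $N(x,U)^{-1}V=\LO$, and $X_i\perp\M$.

For $(x_1,x_2)\in X_1\times X_2$ let $x_1\cap x_2$ be the graph of their common edges. Let $J$ be the set of $(x_1,x_2,y)\in X_1\times X_2\times\LO$ for which there are no $a<_yb<_yc$ with both $ab$ and $bc$ edges of $x_1\cap x_2$. This set is closed and invariant. It is proper, because a path with two edges, together with isolated vertices, belongs to both $X_1$ and $X_2$.

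By Lemma \ref{lem-cycles}, the graph $x_1\cap x_2$ has no cycles, so it is bipartite. If $y$ places one class of a bipartition entirely below the other, then $(x_1,x_2,y)\in J$. Hence $J$ is a proper joining of $X_1\times X_2$ and $\LO$.
\end{proof}

By Theorem \ref{thm-product}, minimal points cannot be dense in both $X_1$ and $X_2$. So Theorem \ref{thm-dense} also fails for $S_\infty$.

\section{Some open questions}\label{sec-open}

Theorem \ref{thm-D}(3) gives the exact range of the return time criterion among locally compact second countable groups. It also extends the main theorem of \cite{HSXY} to all the strongly amenable ones. The counterexamples from Lemma \ref{lem-prox} do not satisfy the hypothesis of that theorem, and we have not been able to decide the following.

\begin{ques}
Let $G$ be a countable group that is not strongly amenable. Suppose that a flow $X$ contains minimal sets with dense union, each disjoint from $X$. Does $X$ belong to $\M^\perp$?
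\end{ques}

By Lemma \ref{lem-sc} and Theorem \ref{thm-D}(1), this asks whether such a flow is incontractible.

Our hypotheses on the group in Theorem \ref{thm-D} enter only through Theorem \ref{thm-dense}. A positive answer to the next question would therefore extend the characterization and the product theorem to all discrete groups.

\begin{ques}
Let $G$ be an uncountable discrete group. Are minimal points dense in every flow that is disjoint from all minimal flows?
\end{ques}

\end{document}
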